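\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\IS}{\mathcal{IS}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cs}{\mathbf{c}}
\newcommand{\is}{\mathbf{i}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{$\mathcal{D}$--cross-sections in the symmetric inverse and Brauer semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the symmetric inverse semigroup $\IS_n$ has $n^{(\kappa+o(1))n^2}$
cross-sections of Green's relation $\D$, and that the Brauer semigroup $\B_n$ has
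$n^{(\kappa/4+o(1))n^2}$, for the same constant $\kappa\in[3/28,1/8]$. Up to
isomorphism there are $2^{\Theta(n^2)}$ of them. Every $\J$-trivial monoid of partial
injections of a finite set is an ideal of such a cross-section. We also give a negative
answer to the classification problem: recognizing these cross-sections is NP-complete,
their isomorphism problem is equivalent to that for graphs, and the implications which
they satisfy form an undecidable set.
\end{abstract}

\section{Introduction}\label{s1}

Given an equivalence relation $\rho$ on a semigroup, one may try to choose
representatives of the $\rho$-classes so that they form a subsemigroup. Such a
subsemigroup is called a {\em $\rho$--cross-section}. The case which has received most
attention is that of Green's relations on the classical finite semigroups, see
\cite[Chapter~12]{GM2}.

For $\mathcal{H}$, $\mathcal{L}$ and $\mathcal{R}$ the answers are known. In the symmetric
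inverse semigroup $\IS_n$ the $\mathcal{H}$--cross-sections were found in \cite{CR}, and the
$\mathcal{L}$-- and $\mathcal{R}$--cross-sections in \cite{GM1}. In the full transformation
semigroup $\T_n$ the relations $\mathcal{H}$ and $\mathcal{R}$ were treated in \cite{Pe1},
and $\mathcal{L}$ in \cite{Bo1,Bo2}. Order-preserving transformations were studied in
\cite{Bo3}. For the Brauer semigroup $\B_n$ all three relations were treated by
Kudryavtseva, Maltcev and Mazorchuk in \cite{KMM}. In each case one gets an explicit
list. For instance, for $n\geq 7$ the semigroup $\B_n$ has just two
$\mathcal{R}$--cross-sections up to conjugacy.

This leaves the relation $\D=\J$, for which a cross-section is a subsemigroup with exactly
one element of each rank. The description of these in $\IS_n$ is an open problem going
back to \cite{GM1}. In \cite[Section~5]{KMM} the same problem was raised for $\B_n$ and
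was shown to contain the one for $\IS_{\lfloor n/2\rfloor}$. The closest later result we
know of is due to Pyekhtyeryev \cite{Pe2}: every finite poset embeds into a
$\D$--cross-section of some $\IS_n$ which consists of idempotents.

In this paper we show that no explicit list can be expected for $\D$, and we answer the
structural and enumerative questions which take its place. First, a finite monoid embeds
into a $\D$--cross-section of some $\IS_n$ exactly when it is $\J$-trivial and embeds into
some $\IS_m$. For transformations and matrices $\J$-triviality alone is enough. Second,
there is a constant $\kappa$ such that $\IS_n$ and $\B_n$ have
\begin{displaymath}
n^{(\kappa+o(1))n^2}\qquad\text{and}\qquad n^{(\kappa/4+o(1))n^2}
\end{displaymath}
$\D$--cross-sections, respectively. Thus the inclusion of problems found in \cite{KMM},
although proper, loses nothing on the logarithmic scale. We give a variational formula
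for $\kappa$ and prove that $3/28\leq\kappa\leq 1/8$, but we do not find its exact value.
The number of isomorphism classes is much smaller, namely $2^{\Theta(n^2)}$. Third,
deciding whether a given monoid is a $\D$--cross-section is NP-complete, deciding whether
two $\D$--cross-sections are isomorphic is as hard as it is for arbitrary graphs, and no
algorithm decides which implications hold in all of them.

Section~\ref{s2} fixes the notation. Section~\ref{s3} contains our two constructions: one
makes the ranks in a $\J$-trivial monoid distinct, and the other fills in the missing
ranks. In Section~\ref{s4} we reduce the enumeration, for both semigroups, to an extremal
problem about partial injections, and we estimate its solution. The theorems announced
above are proved in Section~\ref{s5}. In Section~\ref{s6} we extend some of them to
transformation and matrix semigroups.

\section{Preliminaries about ranks}\label{s2}

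Set $[n]=\{1,\dots,n\}$. For a finite set $X$ let $\IS(X)$ be the monoid of partial
injections of $X$, acting on the right, and let $\IS_n=\IS([n])$. We identify
$s\in\IS(X)$ with the set of its {\em arrows} $(p,ps)$, and write $\rk s$ for their number.
The empty map is denoted by $0$, and the identity map of a subset $Y$ by $1_Y$. Note that
$st=s$ if and only if $t$ fixes $\im s$ pointwise, and $ts=s$ if and only if $t$ fixes
$\dom s$ pointwise.

The elements of $\B_n$ are the perfect matchings of two copies of $[n]$, the left one and
the right one. To form $st$ one glues the right copy of $s$ to the left copy of $t$,
follows the paths, and discards closed loops. An edge is a {\em line} if it joins the two
copies, and a {\em left arc} or a {\em right arc} otherwise. We normalize the rank as
follows: if $s\in\B_n$ has $l$ lines, then $\rk s=\lfloor l/2\rfloor$. Doubling every
point gives an embedding $\IS_m\hookrightarrow\B_{2m}$ which preserves $\rk$, see
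\cite[Section~2]{KMM}. Placing elements side by side gives embeddings
\begin{displaymath}
\IS_n\times\IS_k\hookrightarrow\IS_{n+k},\qquad \B_n\times\IS_k\hookrightarrow\B_{n+2k},
\end{displaymath}
under which the ranks add.

In both $\IS_n$ and $\B_n$ two elements are $\D$-related if and only if their ranks are
equal. So a $\D$--cross-section is a subsemigroup which $\rk$ maps bijectively onto
$\{0,1,\dots,\rk 1\}$. We have
\begin{gather}
\rk(st)\leq\min(\rk s,\rk t),\label{e1}\\
\rk(st)\geq \rk s+\rk t-\rk e\qquad\text{if } e^2=e,\ s=ese,\ t=ete.\label{e2}
\end{gather}
For $e=1$ the inequality \eqref{e2} is the subadditivity of the corank, see
\cite[Section~2]{KMM}. The general case follows because $e\IS_ne$ and $e\B_ne$ are
isomorphic to some $\IS_r$ and $\B_r$, respectively, with the ranks preserved.

Recall that a monoid $M$ is {\em $\J$-trivial} if $MsM=MtM$ implies $s=t$. A finite
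$\J$-trivial monoid has a zero. The class of such monoids is closed under submonoids,
quotients and finite direct products, see \cite{Pi}.

Call a submonoid of $\IS_n$ or $\B_n$ {\em separated} if its elements have pairwise
different ranks, one of which is $0$. Its {\em mesh} is the largest difference between
two consecutive ranks which occur in it.

\begin{lemma}\label{l1}
\begin{enumerate}[(i)]
\item Every $\D$--cross-section is a separated submonoid.
\item Let $M$ be separated. If $s\in M$ and $s\neq t\in MsM$, then $\rk t<\rk s$. In
particular, $M$ is $\J$-trivial, and its element of rank $0$ is its zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The element of maximal rank in a $\D$--cross-section is invertible. It therefore equals
its square, so it is the identity. This proves (i), and (ii) follows from \eqref{e1}.
\end{proof}

Let $\cs(S)$ be the number of $\D$--cross-sections of a semigroup $S$, and let $\is(S)$ be
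the number of their isomorphism classes.

\begin{lemma}\label{l2}
We have $\cs(\IS_n)\leq\cs(\IS_{n+1})$, $\cs(\B_n)\leq\cs(\B_{n+1})$ and
$\cs(\IS_n)\leq\cs(\B_{2n})$. The same inequalities hold for $\is$.
\end{lemma}

\begin{proof}
The last inequality comes from doubling. For the other two, add a new fixed point or a
new line to all elements of a cross-section. For $\B_n$ with $n$ even this gives a
cross-section. In the other cases all ranks grow by one. If $z$ is the former zero, then
$z\IS_{n+1}z\cong\IS_1$, or $z\B_{n+1}z\cong\B_2$, has a unique element $y$ of rank $0$.
Since $y=zyz$, it can be adjoined as a new zero. These operations are injective on
cross-sections and on their isomorphism classes.
\end{proof}

\section{Constructions of $\D$--cross-sections}\label{s3}

We start by filling in the missing ranks of a separated monoid. It will be important that
the number of new points depends only on the mesh.

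Let $M$ be a separated submonoid of $\IS_n$ or $\B_n$, let $N=\rk 1$, and let $g\geq 1$ be
an integer not less than the mesh of $M$. Take disjoint sets $A$ and $B$ with $g$ elements
each. For every $r\in[N]$ which is not a rank in $M$ choose $s_r\in M$ with
$r-g\leq \rk s_r<r$, and a partial injection $\pi_r$ from $A$ to $B$ of rank $r-\rk s_r$.
Let $\sigma\in\IS_{2g-1}$ be the shift $p\mapsto p+1$, so that $\rk\sigma^i=2g-1-i$ for
$0\leq i\leq 2g-1$. The subset $S$ of $M\times\IS(A\cup B)\times\IS_{2g-1}$ which consists
of all elements
\begin{equation}\label{e3}
(s,0,0),\qquad (s_r,\pi_r,0),\qquad (1,0,\sigma^i),\qquad (1,1,\sigma^i),
\end{equation}
where $s\in M$ and $0\leq i\leq 2g-1$, will be called a {\em completion} of $M$. We call it
{\em standard} if $g=N$ and every $s_r$ is the zero of $M$.

\begin{proposition}\label{p3}
\begin{enumerate}[(i)]
\item $S$ is a $\D$--cross-section of $\IS_{n+4g-1}$ or $\B_{n+8g-2}$, respectively.
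\item The idempotent $e=(1,0,0)$ is central in $S$, and the ideal $eS$ is the copy
$M\times\{0\}\times\{0\}$ of $M$.
\item The isomorphism class of a standard completion depends only on $N$ and on the
isomorphism class of $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\pi_r\pi_{r'}=0$. So a product of two elements of the first two kinds in
\eqref{e3} is of the first kind. On such elements, multiplication by $(1,1,\sigma^i)$
from either side does nothing, and multiplication by $(1,0,\sigma^i)$ replaces the second
coordinate by $0$. The elements of the last two kinds form a monoid. Hence $S$ is a monoid,
and (ii) holds.

The first two kinds give each of the ranks $0,\dots,N$ once. The third kind gives
$N,\dots,N+2g-1$, where the element of rank $N$ is again $e$. The fourth gives
$N+2g,\dots,N+4g-1$. This proves (i). In a standard completion there are $N+1-|M|$
elements of the second kind, and the rules above describe their products without
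reference to the ranks. This proves (iii).
\end{proof}

Next we find out which monoids can be made separated. The action used below is a version
of the familiar action of a monoid on the left divisors of an element.

\begin{proposition}\label{p4}
Every $\J$-trivial submonoid $M$ of $\IS_m$ is isomorphic to a separated submonoid of some
$\IS_c$.
\end{proposition}

\begin{proof}
Take two different elements of $M$. By \eqref{e1} and $\J$-triviality we can name them $a$
and $b$ so that $\rk a\geq\rk b$ and $a\notin MbM$. Put $e=1_{\dom a}$ and
\begin{displaymath}
X=\{u\in eM\,:\,a\in uM\}.
\end{displaymath}
For $s\in M$ let $\theta(s)$ be the partial map $u\mapsto us$ on $X$, defined when
$us\in X$. If $u\in X$ and $ust\in X$, then $us\in X$. Hence $\theta$ is a homomorphism of
monoids. All elements of $X$ have domain $\dom a$, so $u=(us)s^{-1}$ whenever $u,us\in X$.
Therefore $\theta(s)\in\IS(X)$.

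The map $\theta(a)$ sends $e$ to $a$, so $\theta(a)\neq 0$. Suppose that $\theta(b)\neq0$.
Then $a=exby$ for some $x,y\in M$, that is, $a$ is a restriction of $xby$. As
$\rk(xby)\leq\rk a$, we get $a=xby$, a contradiction. Thus $\theta(a)$ and $\theta(b)$ have
different ranks. Since $\theta(b)=0$, the zero of $M$ is also sent to $0$.

Let $\theta_1,\dots,\theta_l$ be the actions obtained from all pairs, and let $K$ exceed
all their degrees. Take the disjoint union of $K^i$ copies of $\theta_i$, for
$i=1,\dots,l$. In this action $s$ has rank $\sum_i K^i\rk\theta_i(s)$. These numbers are
pairwise different, and the zero has rank $0$.
\end{proof}

\section{Frames}\label{s4}

In this section we prepare the enumeration. Our first step shows that a submonoid of
$\B_{2m}$ with a zero of rank $0$ is close to being a monoid of partial injections.

Let $z\in\B_{2m}$ have rank $0$. Its left arcs and its right arcs form two perfect
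matchings, $\mu$ and $\nu$, of $[2m]$. Their union is a multigraph with edges of two colours.
Its components are alternating cycles, possibly of length two. Let $Y$ be the set of these
cycles, and let $C(z)=\{s\in\B_{2m}\,:\,sz=zs=z\}$.

\begin{proposition}\label{p5}
\begin{enumerate}[(i)]
\item For $s\in C(z)$ all left arcs of $s$ lie in $\mu$, and all right arcs lie in $\nu$.
\item There is a homomorphism of monoids $C(z)\to\IS(Y)$, $s\mapsto\overline{s}$, whose
fibres have at most $8^m$ elements.
\item The number $\varepsilon(s)=\rk s-\rk\overline{s}$ lies between $0$ and $m-|Y|$. If
$s,t\in C(z)$ and either $st=s$ or $ts=s$, then $\varepsilon(s)\leq\varepsilon(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The left arcs of $s$ persist in $sz$, and its right arcs persist in $zs$. This gives (i).

Let $L$ and $R$ be the sets of left and right ends of the lines of $s$. By (i), $L$ is a
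union of $\mu$-edges and $R$ is a union of $\nu$-edges. Define a perfect matching $\nu_L$
of $L$ as follows: leave $p\in L$ by its $\nu$-edge and go along the cycle to the next
point of $L$. Define $\mu_R$ on $R$ in the same way. The components of $\mu|_L\cup\nu_L$
are the nonempty sets $c\cap L$, $c\in Y$. Those of $\mu_R\cup\nu|_R$ are the nonempty sets
$c\cap R$.

Following the paths in $sz=z$, we see that the bijection $L\to R$ given by the lines of
$s$ takes $\mu|_L$ to $\mu_R$. Similarly, $zs=z$ says that it takes $\nu_L$ to $\nu|_R$. It
is therefore an isomorphism of coloured graphs, and it induces a partial injection
$\overline{s}$ of $Y$. On each component it is determined by the image of one point. Given
$\overline{s}$, there are at most $2^m$ choices for each of $L$ and $R$, and then at most
$\prod_{c\in Y}|c|\leq 2^m$ choices for $s$.

A line of $st$ consists of a line of $s$, a path inside one cycle, and a line of $t$.
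Hence $\overline{st}\subseteq\overline{s}\,\overline{t}$. Conversely, let
$c\in\im\overline{s}\cap\dom\overline{t}$. Delete from $c$ the $\nu$-edges which are not
right arcs of $s$ and the $\mu$-edges which are not left arcs of $t$. Edges of both colours
are deleted, so two consecutive deleted edges have different colours. The path between
them, which may be a single point, joins a line of $s$ to a line of $t$. Thus
$\overline{st}=\overline{s}\,\overline{t}$, which proves (ii).

Finally, $\varepsilon(s)$ is the sum of $\frac12|c\cap R|-1$ over all cycles $c$ which meet
$R$. This sum is nondecreasing in $R$, and equals $m-|Y|$ for $R=[2m]$. If $st=s$, then the
set $R$ for $s$ is contained in that for $t$. If $ts=s$, we use $L$ in the same way. This
proves (iii).
\end{proof}

Most arrows of an element $s$ of a cross-section can be read off from products of smaller
rank. The following definition describes the arrows which cannot.

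Let $k$ divide $m$. A {\em $k$-frame} of degree $m$ consists of elements
$t_1,\dots,t_k\in\IS_m$ and sets of arrows $\phi_i\subseteq t_i$, subject to the conditions
below. Here $P_i=\dom\phi_i$, $Q_i=\im\phi_i$, and $i,j$ range over $[k]$.
\begin{enumerate}[(F1)]
\item The $t_i$ generate a $\J$-trivial monoid, and $(i-1)m/k<\rk t_i\leq im/k$.
\item $Q_i\cap\dom t_i=\varnothing$ and $P_i\cap\im t_i=\varnothing$.
\item Either $t_it_j=t_i$ or $Q_i\cap\dom t_j=\varnothing$.
\item Either $t_jt_i=t_i$ or $P_i\cap\im t_j=\varnothing$.
\end{enumerate}
The {\em weight} of the frame is $\frac{1}{km}\sum_i|\phi_i|$. Let $\kappa_k\in[0,1]$ be the
supremum of the weights of $k$-frames of all degrees.

For the upper bound we encode a cross-section with the help of a small subset of it. This
follows the general idea of the counting method of Kleitman and Winston \cite{KW}.

\begin{proposition}\label{p6}
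Fix $k$, and let $m$ range over the multiples of $k$. Then
\begin{displaymath}
\cs(\B_{2m})\leq 2^{O(m^2)}\,m^{(\kappa_k+2/k)m^2}.
\end{displaymath}
\end{proposition}

\begin{proof}
Let $S$ be a $\D$--cross-section of $\B_{2m}$ with zero $z$. Then $S\subseteq C(z)$. For
$T\subseteq S$ and $s\in S$ let $\phi_T(s)$ be the set of arrows $(p,q)$ of $\overline{s}$
such that, for every $t\in T$,
\begin{displaymath}
(st=s\ \text{ or }\ q\notin\dom\overline{t})\quad\text{and}\quad
(ts=s\ \text{ or }\ p\notin\im\overline{t}).
\end{displaymath}

{\em Step 1.} We find a $k$-element set $T\subseteq S$ with
\begin{equation}\label{e4}
\sum_{s\in S}|\phi_T(s)|\leq(\kappa_k+2/k)m^2.
\end{equation}
Let $S_i$ consist of the $m/k$ elements $s\in S$ with $(i-1)m/k<\rk s\leq im/k$. Choose
$u_i\in S_i$ uniformly and independently. Put $T=\{u_1,\dots,u_k\}$ and
$T_i=T\setminus\{u_i\}$. We have $\phi_T(s)\subseteq\phi_{T_i}(s)$, and $u_i$ is independent
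of $T_i$. Hence the inequality
\begin{equation}\label{e5}
\sum_{s\in S}|\phi_T(s)|\leq\frac mk\sum_{i=1}^k|\phi_{T_i}(u_i)|
\end{equation}
holds for the expectations of its two sides. Fix $T$ for which \eqref{e5} itself holds.

Put $t_i=(\overline{u_i},1_{[\varepsilon(u_i)]})\in\IS(Y)\times\IS_{m-|Y|}\subseteq\IS_m$.
Let $\phi_i$ be obtained from $\phi_{T_i}(u_i)$ by removing the arrows $(p,q)$ with
$q\in\dom\overline{u_i}$ or $p\in\im\overline{u_i}$. This gives a frame. Indeed,
$\rk t_i=\rk u_i$, and the $t_i$ lie in the direct product of a quotient of $S$ and a
semilattice. So (F1) holds. The removal ensures (F2), and (F3) and (F4) follow from
Proposition~\ref{p5}(ii) and (iii).

If $j<i$, then $u_iu_j\neq u_i$ by \eqref{e1}, so no arrow of $\phi_{T_i}(u_i)$ ends in
$\dom\overline{u_j}$. Hence a point $q$ can cause a removal of the first sort only for
the least $i$ with $q\in\dom\overline{u_i}$. The same argument applies to $p$. So at most
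$2m$ arrows were removed, and $\sum_i|\phi_{T_i}(u_i)|\leq\kappa_kkm+2m$. Now \eqref{e5}
gives \eqref{e4}.

{\em Step 2.} Index the elements of $S$ by their ranks. Record $z$, the elements of $T$,
and the ranks of $st$ and $ts$ for all $s\in S$ and $t\in T$. There are $2^{O(m\log m)}$
possibilities for these data. Record also all $\phi_T(s)$. Their domains can be chosen in
$2^{O(m^2)}$ ways. By \eqref{e4}, their values can then be chosen in at most
$m^{(\kappa_k+2/k)m^2}$ ways.

The map $\overline{st}\;\overline{t}^{\,-1}$ consists of the arrows of $\overline{s}$ which
end in $\dom\overline{t}$, and similarly on the other side. Therefore
\begin{displaymath}
\overline{s}=\phi_T(s)\ \cup\bigcup_{t\in T,\ st\neq s}\overline{st}\;\overline{t}^{\,-1}
\ \cup\bigcup_{t\in T,\ ts\neq s}\overline{t}^{\,-1}\,\overline{ts}.
\end{displaymath}
By Lemma~\ref{l1}, the products $st$ and $ts$ which occur here have smaller rank than $s$.
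By induction on the rank, our data determine every $\overline{s}$. By
Proposition~\ref{p5}(ii), at most $8^{m(m+1)}$ possibilities remain for $S$.
\end{proof}

In the opposite direction, the arrows in the sets $\phi_i$ can really be chosen freely.

\begin{proposition}\label{p7}
For every $k$ we have
\begin{displaymath}
\liminf_{n\to\infty}\frac{\log\cs(\IS_n)}{n^2\log n}\geq\frac{\kappa_k-2/k}{(1+8/k)^2}.
\end{displaymath}
\end{proposition}

\begin{proof}
Fix a $k$-frame of degree $m$ and weight $w$. The monoid $M$ generated by the $t_i$ and
$0$ is $\J$-trivial. Let $\theta:M\to\IS_c$ be given by Proposition~\ref{p4}. For a large
integer $\lambda>c$ and $s\in M$, let $\widehat{s}$ act on $([m]\times[\lambda])\sqcup[c]$
as $\lambda$ copies of $s$ together with $\theta(s)$. Then
$\rk\widehat{s}=\lambda\rk s+\rk\theta(s)$, so these elements form a separated monoid
$\widehat{M}\cong M$. Put $L=\lambda m/k$. We have
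\begin{equation}\label{e6}
(i-1)L<\rk\widehat{t_i}\leq iL+c,
\end{equation}
so the mesh of $\widehat{M}$ is at most $g=2L+c$.

A {\em variation} of $t_i$ is obtained from $\widehat{t_i}$ by deleting all arrows which
start in $P_i\times[\lambda]$, and inserting any partial injection from
$P_i\times[\lambda]$ to $Q_i\times[\lambda]$. Its domain and image lie in those of
$\widehat{t_i}$. By (F2) it fixes every fixed point of $\widehat{t_i}$.

Let $x$ and $y$ be variations of $t_i$ and $t_j$. If $t_it_j=t_i$, then $y$ fixes
$\im\widehat{t_i}$ pointwise, so $xy=x$. If $t_it_j=t_j$, then similarly $xy=y$. Otherwise
(F3) and (F4) give $Q_i\cap\dom t_j=P_j\cap\im t_i=\varnothing$. In this case no deleted or
inserted arrow contributes to the product, so $xy=\widehat{t_i}\,\widehat{t_j}$. Each
$\widehat{t_i}$ is itself a variation. It follows that the union of $\widehat{M}$ with any
set of variations is a monoid.

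Consider all $i$ with $|\phi_i|>2m/k$; note that then $i\geq 2$. For each integer $r$ with
$(i-2)L<r\leq(i-1)L$ which is not a rank in $\widehat{M}$, adjoin to $\widehat{M}$ one
variation of $t_i$ of rank $r$. By \eqref{e6} such variations exist for large $\lambda$, and
they have at least $n_i=\lambda(|\phi_i|-2m/k)-c$ inserted arrows. So there are at least
$n_i!$ choices for each $r$. We obtain separated monoids of mesh at most $g$. As
$\lambda\to\infty$, the logarithm of their number is at least
\begin{displaymath}
(L-|M|)\sum_i\log n_i!\ \geq\ (w-2/k-o(1))\,\lambda^2m^2\log\lambda.
\end{displaymath}
By Proposition~\ref{p3}, their completions are different $\D$--cross-sections of $\IS_n$,
where $n=\lambda m+c+4g-1=\lambda m(1+8/k)+O(1)$. These values of $n$ form an arithmetic
progression, and Lemma~\ref{l2} takes care of the others. It remains to take the supremum
over all frames.
\end{proof}

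We finish the section by estimating $\kappa_k$.

\begin{proposition}\label{p8}
\begin{enumerate}[(i)]
\item If $14$ divides $k$, then $\kappa_k\geq 3/28$.
\item For all $k$ we have $\kappa_k\leq 1/8+4/k$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) let $m=k=14u$. Split $[m]$ into consecutive intervals $X_1$, $X_2$, $X_3$, $D$, $E$,
$R$ of sizes $u,u,u,3u,5u,3u$. For $0\leq d<m$ choose $t_{m-d}$ of rank $m-d$ as follows.
\begin{enumerate}[(a)]
\item For $0\leq d<u$, take the identity map of the complement of a subset of $X_1$.
\item For $u\leq d<3u$, take the identity map of the complement of a set lying between
$X_2$ and $X_1\cup X_2\cup X_3$.
\item For $3u\leq d<4u$, take the identity map of the complement of a set lying between
$R$ and $R\cup X_1$.
\item For $4u\leq d<6u$, take $1_{D\cup E}$ together with $6u-d$ arrows from $X_2\cup X_3$
to $R$. Exactly $\min(u,6u-d)$ of them start in $X_2$, and these form $\phi_{m-d}$.
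\item For $6u\leq d<14u$, take the identity map of a subset of $E$ together with
$\min(3u,14u-d)$ arrows from $D$ to $R$. The latter form $\phi_{m-d}$.
\end{enumerate}
In the cases (a)--(c) the set $\phi_{m-d}$ is empty.

All arrows $(p,q)$ satisfy $p\leq q$. If a product of such maps permutes a set, then every
factor fixes this set pointwise. An equality $s=x'xsyy'$ implies that $x'x$ permutes
$\dom s$ and $yy'$ permutes $\im s$, and hence that $xsy=s$. This gives (F1), and (F2) is
clear. The maps (a) and (b) fix $D\cup E\cup R$ pointwise, and the domains of the others
miss $R$. This gives (F3). The maps (a) and (c) fix $X_2\cup X_3\cup D\cup E$ pointwise, and
the images of the others miss $X_2$. The maps (a)--(d) fix $D\cup E$ pointwise, and the
images of the others miss $D$. This gives (F4). Finally,
\begin{displaymath}
\sum_i|\phi_i|=\sum_{j=1}^{2u}\min(u,j)+\sum_{j=1}^{8u}\min(3u,j)\geq 21u^2=\frac{3}{28}\,km.
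\end{displaymath}

To prove (ii), take any $k$-frame and add to it $t_0=0$. Put $d_i=m-\rk t_i$,
$f_i=|\phi_i|$ and $\eta=2m/k$. By (F1), for $0\leq y<m$ the interval $(y,y+\eta]$ contains
some $d_l$. Call the sets $P_i$ and $Q_i$ {\em ports}, of two kinds. Say that $t_j$
{\em kills} $P_i$ if $P_i\cap\im t_j=\varnothing$, and that it {\em kills} $Q_i$ if
$Q_i\cap\dom t_j=\varnothing$. By (F3) and (F4), an element of the frame which does not kill
$P_i$ fixes $\dom t_i$ pointwise, and one which does not kill $Q_i$ fixes $\im t_i$
pointwise. Let $\alpha_i$ be the largest size of a port killed by $t_i$. By (F2) we have
$\alpha_i\geq f_i$. We claim that, whenever $f_i>0$,
\begin{equation}\label{e7}
d_i\geq\alpha_i+f_i-\eta,\qquad\text{and}\qquad
d_i\geq\alpha_i+f_i+f_j-\eta\quad\text{if }\alpha_j<f_i.
\end{equation}

Let $C$ be a port of size $\alpha_i$ killed by $t_i$. Inverting all maps if necessary, we
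may assume that it is of kind $Q$, so that $C\cap\dom t_i=\varnothing$. An element $t_l$
which kills neither $C$ nor $P_i$ fixes $C\cup\dom t_i$ pointwise, and thus has
$d_l\leq d_i-\alpha_i$. Now choose $l$ with $d_i-\alpha_i<d_l\leq d_i-\alpha_i+\eta$. Then
$t_l$ kills some $C'\in\{C,P_i\}$. Hence $d_l\geq|C'|\geq f_i$, which is the first
inequality.

If $\alpha_j<f_i$, then $t_j$ kills neither $C$ nor $P_i$. So $d_j<d_l$, and therefore $t_l$
kills both $P_j$ and $Q_j$. These ports are disjoint from $C'$, because $t_j$ fixes $C'$
pointwise and has no fixed points in $P_j\cup Q_j$. One of them is of the same kind as
$C'$. Hence $d_l\geq f_i+f_j$, which proves \eqref{e7}.

Let $H=\max f_i$. For $0<y\leq H$ let $i(y)$ be the index which minimizes $d_i$ subject to
$f_i\geq y$. Put $\alpha(y)=\alpha_{i(y)}$ and
$\beta(y)=\sup\{y'\in(0,H]\,:\,\alpha(y')<y\}$, where $\sup\varnothing=0$. By \eqref{e7},
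\begin{displaymath}
d_{i(y)}\geq y+\alpha(y)+\beta(y)-\eta.
\end{displaymath}
Every pair $(y,y')\in(0,H]^2$ satisfies $y\leq\alpha(y')$ or $y'\leq\beta(y)$. Comparing
areas, we get $\int_0^H(\alpha+\beta)\geq H^2$. If $f_i\geq y$, then
$d_{i(y)}\leq d_i\leq m-y$. By (F1) there are at most $\frac km(m-y-d_{i(y)}+\eta)$ such
indices $i$. Integrating over $y$ gives
\begin{displaymath}
\frac mk\sum_if_i\leq\int_0^H\big(m-2y-\alpha(y)-\beta(y)+2\eta\big)\,dy
\leq mH-2H^2+2\eta m.
\end{displaymath}
The right hand side is at most $(1/8+4/k)m^2$, and (ii) follows.
\end{proof}

\section{The main results}\label{s5}

We begin with the structure. The two obvious restrictions on submonoids of
$\D$--cross-sections turn out to be the only ones.

\begin{theorem}\label{t9}
For a finite monoid $M$ the following conditions are equivalent:
\begin{enumerate}[(a)]
\item $M$ is isomorphic to a subsemigroup of a $\D$--cross-section of some $\IS_n$;
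\item $M$ is isomorphic to an ideal of a $\D$--cross-section of some $\IS_n$;
\item $M$ is $\J$-trivial and embeds into some $\IS_m$.
\end{enumerate}
Every such monoid is also isomorphic to an ideal of a $\D$--cross-section of some $\B_n$.
\end{theorem}

\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Lemma~\ref{l1}. Assume (c). After
restricting to the domain of the identity of $M$, we may assume that $M$ is a submonoid
of $\IS_m$. Propositions~\ref{p4} and~\ref{p3} then give (b). The last statement follows by
doubling.
\end{proof}

The Brauer semigroups have further cross-sections. Let $h_i\in\B_5$ have the left and right
arcs $\{i,i+1\}$, and lines joining each other point to its copy. The idempotents
$a=h_1h_2$ and $b=h_3h_4$ satisfy $aba=bab=ba$, $\rk(ab)=1$ and $\rk(ba)=0$. So
$(a,1_{\{1\}})$ and $(b,1_{\{2,3\}})$ generate a submonoid of $\B_5\times\IS_3$ with five
elements, of ranks $0,1,2,3,5$. Its completions have noncommuting idempotents, and hence
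embed into no $\IS_n$. Nevertheless, the two enumeration problems have the same answer.

\begin{theorem}\label{t10}
The limit $\kappa=\lim_{k\to\infty}\kappa_k$ exists, and $3/28\leq\kappa\leq 1/8$. As
$n\to\infty$ we have:
\begin{enumerate}[(i)]
\item $\cs(\IS_n)=n^{(\kappa+o(1))n^2}$ and $\cs(\B_n)=n^{(\kappa/4+o(1))n^2}$. The same
formulae hold for the numbers of $\D$--cross-sections up to $\mathcal{S}_n$-conjugacy.
\item $\is(\IS_n)=2^{\Theta(n^2)}$ and $\is(\B_n)=2^{\Theta(n^2)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l2} and Propositions~\ref{p6} and~\ref{p7}, for every $k$ we have
\begin{displaymath}
\frac{\kappa_k-2/k}{(1+8/k)^2}\leq\liminf_{m\to\infty}\frac{\log\cs(\IS_m)}{m^2\log m}
\leq\limsup_{m\to\infty}\frac{\log\cs(\B_{2m})}{m^2\log m}\leq\kappa_k+\frac2k.
\end{displaymath}
Both outer terms are $\kappa_k+O(1/k)$. Hence the two inner terms are equal, and
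$\kappa_k$ tends to their common value $\kappa$. Proposition~\ref{p8} gives the bounds on
$\kappa$. Together with Lemma~\ref{l2} this proves the formulae in (i). A conjugacy class
has at most $n!$ members, so passing to conjugacy classes does not affect them.

For the upper bounds in (ii) it is enough, by Lemma~\ref{l2}, to consider $\B_{2m}$. Index
the elements of a cross-section by their ranks. The rank of $st$ depends only on the right
arcs of $s$ and the left arcs of $t$. So the arcs of all elements determine the
multiplication table. There are $2^{O(m\log m)}$ choices for the zero. By
Proposition~\ref{p5}(i), there are then at most $4^m$ choices for the arcs of each element.
Thus $\is(\B_{2m})\leq 2^{O(m^2)}$.

For the lower bounds take any relation $\rho\subseteq[k]\times[k]$. Consider the disjoint
union of $[3k]$, of points $p_i,q_i$ for $i\in[k]$, and of sets $A$ and $B$ of size $2k+2$.
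It has $9k+4$ points. For $i,j\in[k]$ put
\begin{gather*}
x_i=1_{[3i]},\qquad y_i=x_i\cup\{(p_i,q_i)\},\qquad e_i=x_i\cup 1_{\{p_i,q_i\}},\\
s_j=x_k\cup\{(p_i,q_i)\,:\,(i,j)\in\rho\}\cup\pi_j,
\end{gather*}
where $\pi_j$ is a partial injection from $A$ to $B$ chosen so that $\rk s_j=4k+2+j$. The
product of any two of these maps is some $x_i$, $y_i$ or $e_i$. Together with $0$ and $1$
they form a separated monoid. Its standard completion is a $\D$--cross-section of
$\IS_{45k+19}$, in which $e_is_j=y_i$ if and only if $(i,j)\in\rho$. With the elements
indexed by rank, we obtain $2^{k^2}$ different multiplication tables. One isomorphism
class accounts for at most $(45k+20)!$ of them. Lemma~\ref{l2} completes the proof.
\end{proof}

The classifications of $\mathcal{L}$-- and $\mathcal{R}$--cross-sections say which monoids
occur and when two of them are isomorphic. Our next theorem shows why this cannot be
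done for $\D$ in any comparable way. By an {\em implication} we mean a universally
quantified formula $(u_1=v_1\wedge\dots\wedge u_l=v_l)\Rightarrow u=v$ in the language of
semigroups with zero.

\begin{theorem}\label{t11}
Let $\mathcal{K}$ be the class of monoids isomorphic to a $\D$--cross-section of some
$\IS_n$, or the class of monoids isomorphic to a $\D$--cross-section of some $\B_n$. Finite
monoids are given by their multiplication tables.
\begin{enumerate}[(i)]
\item Membership in $\mathcal{K}$ is NP-complete.
\item The isomorphism problem for members of $\mathcal{K}$ is polynomial-time equivalent to
the isomorphism problem for graphs.
\item No algorithm decides whether an implication holds in all members of $\mathcal{K}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with (i). The problem is in NP, since one can guess the embedding, and
$n<2|S|$ for a $\D$--cross-section $S$. For hardness we use {\sc 3-Partition}. Here we are
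given integers $a_1,\dots,a_{3k}$ with sum $kh$ and $h/4<a_j<h/2$, and we must decide whether
they split into $k$ groups with sum $h$ each. This is NP-complete even if the numbers are
written in unary, see \cite{GJ}.

Put $b=k^2h$, and let $\ell_1,\dots,\ell_{4k-1}$ be the numbers
$k^2a_1,\dots,k^2a_{3k},1,2,\dots,k-1$. Call a splitting of the $\ell_j$ into groups with sums
$b,b+1,\dots,b+k-1$ a {\em packing}. Since $1+\dots+(k-1)<k^2$, reduction modulo $k^2$ shows
that a packing exists if and only if the original instance has a solution.

{\em Step 1.} We construct a monoid $S$. Take disjoint sets $U_1,\dots,U_k,W_0$ with
$|U_i|=b+i$ and $|W_0|=b+k+2$, and a subset $V\subset W_0$ of size $b+k+1$. Put
$W_i=W_{i-1}\cup U_i$ and $N=|W_k|$. The identity maps $u_i$, $v$, $w_i$ of these sets,
together with $0$, form a separated submonoid $M$ of $\IS(W_k)$, in which $w_k=1$. Its
missing ranks are $1,\dots,b$, and $k$ further intervals of lengths $b,\dots,b+k-1$.

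Let $Z=\{1,0,\pi_1,\dots,\pi_{4k-1}\}$ be the monoid with zero in which all
$\pi_i\pi_j=0$. Let $\sigma\in\IS_{2N-1}$ be the shift, and let $\tau_i$, $0\leq i<2N$, be its
power of rank $i$. Let $S$ consist of the triples
\begin{gather*}
(s,0,0)\quad(s\in M),\qquad (1,0,\tau_i),\ (1,1,\tau_i)\quad(0\leq i<2N),\\
(0,0,\tau_i)\quad(1\leq i\leq b),\qquad (0,\pi_j,\tau_i)\quad(0\leq i<\ell_j).
\end{gather*}
We have $\ell_j\leq b<N$, and $\tau_i\tau_{i'}=0$ for $i,i'\leq b$. Hence $S$ is a submonoid
of $M\times Z\times\IS_{2N-1}$. It has $5N$ elements, and its table can be computed in
polynomial time. We identify $s\in M$ with $(s,0,0)$.

{\em Step 2.} Suppose that a packing exists. It cuts the $k$ intervals of missing ranks
into subintervals of lengths $\ell_j$. Take disjoint sets $A$ and $B$ of size $N$. Realize
$\pi_j$ as a partial injection from $A$ to $B$ whose rank is the least number in the $j$-th
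subinterval. Then $S$ becomes a $\D$--cross-section of $\IS_{5N-1}$, and so
$S\in\mathcal{K}$.

{\em Step 3.} Conversely, suppose that $S\in\mathcal{K}$. We then have a bijection
$\rk:S\to\{0,\dots,5N-1\}$ satisfying \eqref{e1} and \eqref{e2}.

Put $x=(1,1,\sigma)$ and $y=(1,0,1)$. Every element other than the identity lies in
$xS\cup yS$ or has square zero. By \eqref{e2}, an element with square zero has rank at most
$(5N-1)/2$. So the element of rank $5N-2$ is $x$ or $y$. If it were $y$, then
$y(0,\pi_j,0)=0$ and \eqref{e2} would force all the elements $(0,\pi_j,0)$ to have rank $1$,
which is impossible. Hence it is $x$, and multiplication by $x$ lowers ranks by at most
one. It follows that $(0,0,\tau_i)$ has rank $i$. It also follows that, for each $j$, the
$\ell_j$ elements $(0,\pi_j,\tau_i)$ have consecutive ranks.

The $k+2$ elements $u_1,\dots,u_k,v,w_0$ thus have different ranks exceeding $b$, and
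$\rk v<\rk w_0$. Therefore
\begin{equation}\label{e8}
\rk w_0+\sum_{i=1}^k\rk u_i\geq(b+1)+\dots+(b+k)+(b+k+2)=N.
\end{equation}
Equality holds only if the $u_i$ have ranks $b+1,\dots,b+k$ in some order, $\rk v=b+k+1$
and $\rk w_0=b+k+2$. Since $w_{i-1}u_i=0$, the inequality \eqref{e2} with $e=w_i$ gives
\begin{equation}\label{e9}
\rk w_i\geq\rk w_{i-1}+\rk u_i.
\end{equation}
On the other hand, $w_k$ is a proper multiple of the $4N-1$ other elements of the form
$(1,0,\tau_i)$ or $(1,1,\tau_i)$. Hence $\rk w_k\leq N$. So \eqref{e8} and \eqref{e9} are
equalities, and these $4N-1$ elements take all ranks above $N$. The ranks left for the
elements $(0,\pi_j,\tau_i)$ are those strictly between consecutive $w_i$. They form $k$
pairwise nonadjacent intervals of lengths $b,\dots,b+k-1$. This gives a packing and
proves (i).

For (ii), isomorphism of semigroups reduces to isomorphism of graphs by \cite{Bh}.
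Conversely, take a simple graph on $[k]$, where $k\geq 2$, and put $N=4k^4$. Choose disjoint
sets $V_i\subset[N]$ with $|V_i|=i$. To the $j$-th edge $\{i,i'\}$ assign the set
$V_i\cup V_{i'}$, enlarged by previously unused points to size $2k+j$. The identity maps of
all these sets, together with $0$ and $1$, form a separated semilattice $M$. Its atoms are
the vertices, and its other elements apart from $0$ and $1$ are the edges. So $M$ and the
graph determine each other up to isomorphism.

Let $S$ be a standard completion of $M$. By Proposition~\ref{p3}(iii), isomorphic graphs
give isomorphic monoids $S$. The semilattice of idempotents of $S$ has exactly two coatoms,
$(1,0,1)$ and $(1,1,0)$. Their product is $e$, and $eS\cong M$. Hence $S$ determines the
graph, and (ii) follows.

For (iii) we use the following theorem of Gurevich and Lewis \cite{GL}. No recursive set
separates the implications which hold in all semigroups with zero from those which fail
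in some finite semigroup $C$ with zero satisfying
\begin{displaymath}
(xy=xz\neq0\ \text{ or }\ yx=zx\neq 0)\Rightarrow y=z,\qquad
(xy=x\ \text{ or }\ yx=x)\Rightarrow x=0.
\end{displaymath}
Such a semigroup has no nonzero idempotents. So it is nilpotent, and the monoid $C^1$
obtained by adjoining an identity is $\J$-trivial. The two conditions also show that right
multiplication is a faithful action of $C^1$ on $C^1\setminus\{0\}$ by partial injections.
By Theorem~\ref{t9}, $C^1$ is an ideal of a member of $\mathcal{K}$, and in particular they
have the same zero. Thus the implications which hold in $\mathcal{K}$ form a separating
set, which cannot be recursive.
\end{proof}

\section{On $\D$--cross-sections in $\PT_n$, $\T_n$ and $M_n(F)$}\label{s6}

Let $\PT_n$ be the monoid of all partial transformations of $[n]$, and let $M_n(F)$ be the
multiplicative monoid of $n\times n$ matrices over a field $F$. Let $\rk$ denote the size
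of the image in $\PT_n$, the size of the image minus one in $\T_n$, and the usual rank in
$M_n(F)$. The $\D$-classes are again the fibres of $\rk$. The inequalities \eqref{e1} and
\eqref{e2} hold, the second by Sylvester's inequality, and so does Lemma~\ref{l1}. The usual
embeddings
\begin{equation}\label{e10}
\IS_n\subseteq\PT_n,\qquad\PT_n\hookrightarrow\T_{n+1},\qquad\PT_n\hookrightarrow M_n(F)
\end{equation}
preserve $\rk$ and send $\D$--cross-sections to $\D$--cross-sections. In particular,
Theorem~\ref{t10} and the trivial bound $(n+1)^{n(n+1)}$ show that $\PT_n$ and $\T_n$ have
$n^{\Theta(n^2)}$ $\D$--cross-sections.

\begin{theorem}\label{t12}
Fix one of the three series $\PT_n$, $\T_n$ and $M_n(F)$, $n\geq 1$.
\begin{enumerate}[(i)]
\item A finite monoid embeds into a $\D$--cross-section of a member of this series if and
only if it is $\J$-trivial. In this case it embeds as an ideal.
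\item Theorem~\ref{t11} holds for this series. For infinite $F$ one should read
``NP-hard'' in place of ``NP-complete''.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity in (i) follows from Lemma~\ref{l1}. By \eqref{e10} it is enough to prove
sufficiency for $\PT_n$. Let $M$ be $\J$-trivial. Name two given different elements $a$ and
$b$ so that $a\notin MbM$. Right multiplication defines an action of $M$ by partial maps on
$\{u\in M\,:\,a\in uM\}$, in which $b$ acts as the empty map and $a$ does not. Combining
these actions as in the proof of Proposition~\ref{p4}, we realize $M$ as a separated
submonoid of some $\PT_c$. The proof of Proposition~\ref{p3} applies to it without change,
which gives (i).

In the proof of Theorem~\ref{t11}, all cross-sections were constructed inside $\IS_n$, and
Step~3 used only \eqref{e1} and \eqref{e2}. Hence (ii) follows from \eqref{e10}.
\end{proof}

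\end{document}
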